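# Nonlinear stability criterion for multi-component solitary waves in generic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a necessary and sufficient criterion for the nonlinear stability of nondegenerate solitary waves, with any number of nodes, in systems of $N\ge2$ incoherently coupled nonlinear Schrödinger equations on the line. For a Baire-generic nonlinearity, a wave is orbitally stable if and only if it has no nodes and the Morse index of its amplitude operator equals the number of positive eigenvalues of the Hessian matrix. All nondegenerate waves with nodes are therefore unstable, including the linearly stable ones. Moreover, every bounded beam whose components stay together relaxes, in time average, to the set of solitary waves. Nothing is assumed about internal modes, embedded eigenvalues, resonances, or the Fermi golden rule.

## I. Introduction

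Mutually incoherent beams in a nonlinear medium can trap one another and form a *multi-component solitary wave*. Such waves occur in photorefractive crystals, optical fibers, and mixtures of condensates, and are described by coupled nonlinear Schrödinger (NLS) equations. A component may occupy a higher mode of the induced waveguide, so these waves can have *nodes* even in one dimension.

For nodeless waves, Pelinovsky and Kivshar [1] extended the Vakhitov–Kolokolov criterion [2] to an exact count of unstable eigenvalues by means of a Hessian matrix. When the count is zero, the wave is nonlinearly stable by the energy method [3,4]. For waves with nodes, the count is replaced by an inertia law [5,6], which also includes neutral oscillations of negative energy. Such waves can be linearly unstable or linearly stable [7–9], and in the second case the linear theory does not determine their fate. For the Manakov system, nonlinear stability results have been obtained from integrability [10].

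Without integrability, an oscillation of negative energy should grow by emitting radiation [11–13]. For the scalar NLS equation in three dimensions, Cuccagna [12] conjectured that orbital stability requires all internal modes to have positive energy. His instability theorems, and those of Ref. [14] for vortices, need spectral hypotheses and the nonvanishing of Fermi golden rule coefficients. Hypotheses of the same kind enter the asymptotic stability theory for NLS systems [15].

Here we prove an analogue of this conjecture for coupled equations on the line, for a generic nonlinearity and without those hypotheses. The condition of Ref. [1], together with the absence of nodes, turns out to be the *complete nonlinear criterion* for nondegenerate solitary waves.

Reducing long-time dynamics to the classification of nonradiating solutions, and using their additional smoothness, are established ideas [16]. So are the principles that a nonlinearity enforces radiation by broadening the time spectrum [17] and that breathers are destroyed by perturbations [18]. The new step is a classification that uses the presence of at least two intensities.

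## II. Model and Basic Results

We consider the system
$$
i\partial_t\psi_n+d_n\partial_x^2\psi_n+F_n(\rho)\psi_n=0,\qquad n=1,\dots,N,\quad x\in\mathbb R, \tag{1}
$$
where $N\ge2$, $d_n>0$, $\rho_n=|\psi_n|^2$, and $F_n=\partial F/\partial\rho_n$. In optics, $t$ is the propagation distance. The Kerr model of Ref. [1] has $F=\frac12\sum\gamma_{nm}\rho_n\rho_m$.

Fix $q\ge1$ and write $|\rho|=\sum\rho_n$. The *space of media* $\mathcal X$ consists of the real functions $F\in C^\infty([0,\infty)^N\setminus\{0\})$ such that
$$
\partial^\alpha F(\rho)=o(|\rho|^{q-|\alpha|})\quad\text{as }\rho\to0,\quad\text{for every }\alpha .
$$
It is a Fréchet space with the seminorms $\sup_{0<|\rho|\le k}|\rho|^{|\alpha|-q}|\partial^\alpha F|$. For $q<2$ it contains every smooth $F$ with $F(0)=0$ and $\nabla F(0)=0$, including the Kerr and saturable media. A set is *residual* if it contains a countable intersection of open dense sets. Residual sets are dense.

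The map $f(\psi)=(F_n(\rho)\psi_n)_n$ is $C^1$, with $f(0)=0$ and $Df(0)=0$, and it depends continuously on $F$ in $C^1_{\rm loc}$. Hence Eq. (1) is locally well posed in $H^1$, with uniqueness among $H^1$-bounded solutions [19]. It conserves
$$
H=\int\Big(\sum_n d_n|\partial_x\psi_n|^2-F(\rho)\Big)dx,\qquad Q_n=\int\rho_n\,dx .
$$

A *solitary wave* is a solution $\Phi_n(x)e^{i\beta_nt}$ with $\beta_n>0$ and real nonzero $\Phi_n\in H^1$. It is a critical point of $\Lambda=H+\sum\beta_nQ_n$. The quadratic part of $\Lambda[\Phi+u+iw]$ is
$$
\delta^2\Lambda=\langle u,L_1u\rangle+\langle w,L_0w\rangle, \tag{2}
$$
where
$$
(L_0)_{nm}=(-d_n\partial_x^2+\beta_n-F_n)\delta_{nm},\qquad (L_1)_{nm}=(L_0)_{nm}-2\frac{\partial^2F}{\partial\rho_n\partial\rho_m}\Phi_n\Phi_m .
$$
Suppose, as in Ref. [1], that $\ker L_1$ is spanned by $\Phi'$. By the implicit function theorem, the nearby solitary waves form, up to translation, a $C^1$ family $\Phi_\beta$. Its Hessian matrix is $U_{nm}=\partial Q_n/\partial\beta_m$. We call $\Phi$ *nondegenerate* if also $\det U\ne0$. The numbers of negative and positive eigenvalues are denoted by $n(\cdot)$ and $p(\cdot)$.

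Let $O_\varepsilon$ be the open $\varepsilon$-neighborhood in $H^1$ of the orbit $\{(e^{i\theta_n}\Phi_n(\cdot-y))_n\}$. The wave is *orbitally stable* if for every $\varepsilon>0$ there is $\delta>0$ such that solutions starting in $O_\delta$ remain in $O_\varepsilon$ for all $t\ge0$.

A *traveling wave* is a solution $e^{i\omega_nt}\Psi_n(x-vt)$ with nonzero $\Psi_n\in H^1$. We denote the set of all such profiles $\Psi$ by $\mathcal S$. The symbol "dist" refers to a fixed bounded metric for locally uniform convergence.

**Theorem.** *There is a residual set $\mathcal G\subset\mathcal X$ such that the following statements hold for every $F\in\mathcal G$.*

(i) *Let $\psi$ be a solution bounded in $H^1$ for $t\ge0$. Suppose that, for some Lipschitz path $X(t)$ and some $R$,*
$$
\inf_{t\ge0}\int_{|x-X(t)|\le R}\rho_n\,dx>0,\qquad n=1,\dots,N .
$$
*Then*
$$
\lim_{T\to\infty}\frac1T\int_0^T\operatorname{dist}\big(\psi(t,\cdot+X(t)),\mathcal S\big)\,dt=0. \tag{3}
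$$

(ii) *A nondegenerate solitary wave is orbitally stable if and only if*
$$
\text{no component }\Phi_n\text{ has a zero, and}\quad n(L_1)=p(U). \tag{4}
$$

(iii) *If such a wave violates (4), there is $\varepsilon>0$ such that every solution starting in $O_\varepsilon$ with $Q=Q[\Phi]$ and $H<H[\Phi]$ leaves $O_\varepsilon$. Such data exist arbitrarily close to $\Phi$.*

(iv) *If it satisfies (4), then (3) holds, with a suitable path, for every solution starting sufficiently close to $\Phi$.*

The set $\mathcal G$ depends only on $N$, $d_n$, and $q$, so it serves all solitary waves at once.

To compare with earlier results, put
$$
k(\Phi)=n(L_1)-p(U)+n(L_0). \tag{5}
$$
Condition (4) is equivalent to $k(\Phi)=0$. The theory of Grillakis, Shatah, and Strauss [4] gives stability for $k=0$ and linear instability for odd $k$. Reference [1] gives $k$ real unstable eigenvalues when $n(L_0)=0$. The inertia law [5,8] guarantees only $|n(L_1)-p(U)-n(L_0)|$ unstable eigenvalues. Result (ii) gives instability for *every* $k>0$, even when there is no unstable eigenvalue. Section IV shows that this last situation occurs in an open set of media.

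## III. A Proof of the Basic Results

Write Eq. (1) as $P\psi+f(\psi)=0$, with $P_n=i\partial_t+d_n\partial_x^2$. The continuity equation gives, for bounded Lipschitz $\zeta(x)$,
$$
\big|\,\|\zeta\psi(t)\|_{L^2}-\|\zeta\psi(s)\|_{L^2}\big|\le C|t-s|\,\|\zeta'\|_\infty\sup_\tau\|\psi(\tau)\|_{H^1}. \tag{6}
$$

We first study media that are linear at low intensity. For $h>0$, let $\mathcal X_h$ be the closed subspace of those $F\in\mathcal X$ that vanish when all $\rho_n\le h$. Its topology is that of $C^\infty$ convergence on compact sets. Cutting $F$ off near the origin shows that $\bigcup_h\mathcal X_h$ is dense in $\mathcal X$.

A solution is *nonradiating* if it is defined and bounded in $H^1$ for all $t\in\mathbb R$ and, for some $v$,
$$
\liminf_{t\to+\infty}\|\psi(t)\|_{L^2(|x|>v|t|)}=\liminf_{t\to-\infty}\|\psi(t)\|_{L^2(|x|>v|t|)}=0 .
$$
This property is invariant under time translations.

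**Proposition.** *There is a residual set $\mathcal G_h\subset\mathcal X_h$ with the following property. If $F\in\mathcal G_h$, every nonradiating solution whose components are all nonzero, and for which some $\rho_n$ exceeds $h$ somewhere, is a traveling wave.*

We prove the Proposition by means of four lemmas, and then deduce (i)–(iv).

### A. Smoothness of nonradiating solutions

For $F\in\mathcal X_h$ and $m\in\mathbb N$, let $\mathcal N_m(F)$ be the set of solutions on $\mathbb R^2$ such that:

- $\|\psi(t)\|_{H^1}\le m$ for all $t$;
- all $\rho_n\le h$ in the region $|x|\ge m(1+|t|)$;
- the $L^2$ norm of $\psi(t)$ over that region has lower limit zero as $t\to+\infty$ and as $t\to-\infty$.

For a nonradiating solution, (6) bounds the last norm by $\|\psi(0)\|_{L^2(|x|>m/2)}+C/m$, with $C$ independent of $m$ and $t$. Since $\|\psi\|_\infty^2\le2\|\psi\|_{L^2}\|\psi_x\|_{L^2}$ on a half-line, the solution belongs to $\mathcal N_m(F)$ for all large $m$. Put $L=4m+2$.

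**Lemma 1.** *Let $\psi\in\mathcal N_m(F)$.*

(a) *On $\{|t|\le2,\ |x|\ge L\}$, each derivative of $\psi$ is bounded by a constant depending only on $m$ and the order.*

(b) *The solution is smooth. For $M\ge16$, its $C^{M-5}$ norm on $\{|t|\le1\}$ is bounded in terms of $m$, $M$, and the $C^M$ norm of $F$ on a compact set determined by $m$.*

*Proof.* (a) By symmetry it suffices to treat $x>0$. Let $\ell(t)=m+m\sqrt{1+t^2}$ and $u=\chi_0(x-\ell(t))\psi_n$, where $\chi_0$ is smooth, vanishes on $(-\infty,0]$, and equals one on $[1,\infty)$. The nonlinearity vanishes on the support of $u$. Thus $g=P_nu$ is bounded in $L^\infty_tL^2_x$ and supported in $0\le x-\ell(t)\le1$.

Let $\Pi_\lambda$ be the Fourier multiplier with symbol $a(\xi/\lambda)$, where $a\in C_c^\infty(1/2,2)$. Since $\|u(t_j)\|_{L^2}\to0$ along some sequence $t_j\to+\infty$, Duhamel's formula gives
$$
\Pi_\lambda u(t,x)=\lim_j\frac{i}{2\pi}\int_t^{t_j}\!\!\iint e^{i(x-y)\xi+id_n(s-t)\xi^2}a(\xi/\lambda)\,g(s,y)\,d\xi\,dy\,ds .
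$$
For $x\ge\ell(t)+2$ we have $x-y\ge1-m(s-t)$ on the support of $g$. If $\lambda\ge2m/d_n$, the derivative of the phase with respect to $\xi/\lambda$ is therefore at least $A=\lambda[1+d_n\lambda(s-t)/2]$. Its second derivative is at most $4A$.

Integration by parts bounds the $\xi$ integral by $C_k\lambda A^{-k}$ for every $k$. Hence $\Pi_\lambda u$ and its $x$ derivatives are $O(\lambda^{-k})$ in this region, for every $k$. Negative frequencies are treated in the same way with $t_j\to-\infty$, and bounded frequencies are controlled by the $L^2$ norm. Summing over dyadic $\lambda$ bounds all $x$ derivatives. The free equation then bounds the $t$ derivatives.

(b) Let $\chi(x)$ equal one for $|x|\le L$ and be supported in $|x|<L+1$. From now on $u=\chi\psi$. For $|t|<2$,
$$
Pu+f(u)=g, \tag{7}
$$
where all derivatives of $g$ are bounded by part (a).

For $w$ supported in $|x|\le L+1$ we have
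$$
\|w\|_{H^{s+1/2}(\mathbb R^2)}\le C\big(\|P_nw\|_{H^s(\mathbb R^2)}+\|w\|_{H^s(\mathbb R^2)}\big).
$$
Indeed, $e^{-x}P_ne^x$ has symbol $\pi=-\tau+d_n(1+i\xi)^2$, and $1+|\pi|\ge c(1+|\xi|+|\tau|^{1/2})$.

Apply this estimate to $\eta(t)u$ with successively smaller cutoffs $\eta$, starting from $s=0$. Since $u$ is bounded, the Moser estimate $\|f(u)\|_{H^s}\le C\|u\|_{H^s}$ applies locally, and each step gains half a derivative. For $s\le M-3$ the constants involve at most $M$ derivatives of $F$. Sobolev embedding completes the proof. ∎

### B. Two properties of generic media

We shall remove countably many sets $\mathcal B$ from $\mathcal X_h$. Each consists of the media $F$ for which some $\psi\in\mathcal N_m(F)$ has a prescribed property. All are shown to be nowhere dense by the same device.

Suppose that $\mathcal B$ is dense in a neighborhood of $F^0$. For some $M\ge16$, this neighborhood contains $F^0+G$ whenever $G\in\mathcal X_h$ is small in $C^{M-1}$ on a certain compact set. We choose $G^K\in\mathcal X_h$ with derivatives of order $j$ of size $O(K^{j-M})$ as $K\to\infty$. By density there are media
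$$
F^K\in\mathcal B,\qquad F^K-G^K\to F^0\ \text{ in }\mathcal X_h, \tag{8}
$$
and solutions $\psi^K\in\mathcal N_m(F^K)$ with the prescribed property. By Lemma 1, they are bounded in $C^{M-5}$ on $|t|\le1$. We then derive a contradiction. The superscript $K$ is usually omitted, and constants are independent of $K$.

Lemmas 2 and 3 are stated for components 1 and 2. They apply to every ordered pair of distinct components.

**Lemma 2.** *For a residual set of $F\in\mathcal X_h$, every nonradiating solution satisfies*
$$
\partial_t\rho_1\,\partial_x\rho_2-\partial_x\rho_1\,\partial_t\rho_2=0\qquad\text{wherever }\rho_1>h,\ \rho_2>0. \tag{9}
$$

The reason is that, if (9) fails, a narrow bump in $F$ acts as a point source in space and time, whose radiation cannot be canceled.

*Proof.* Put $r=(\rho_1,\rho_2)$. For $m\in\mathbb N$ and rational $c=(c_1,c_2)$ with $c_1>h$ and $c_2>0$, prescribe the following property:
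$$
r=c\ \text{ somewhere on }t=0,\qquad |r-c|+|\det Dr|\ge1/m\ \text{ for }|t|\le1. \tag{10}
$$
If (9) fails at a point, $r$ maps a small neighborhood of that point onto an open set. The critical values of $r$ on a compact rectangle form a compact null set, by Sard's theorem. Also, $\rho_1\le h$ for large $|x|$ on bounded time intervals. We can therefore choose a rational $c$ in that open set so that (10) holds after a time translation, for large $m$. It remains to show that each corresponding set $\mathcal B$ is nowhere dense.

Take $b\in C_c^\infty(\mathbb R^2)$ with $\int b\ne0$, and use (8) with
$$
G^K=K^{-M}b\big(K(r-c)\big).
$$
Write $f=f^0+f^1$, where $f^1$ is the contribution of $G^K$. Each derivative of $f^0$ is bounded on compact sets.

Along a subsequence, $\psi^K\to\psi^*$ in $C^3$ on $\{|t|\le1,\ |x|\le L+1\}$. The limit satisfies (10). For some $\tau_0\in(0,1)$, its only points with $r=c$ and $|t|\le\tau_0$ are therefore $p_j=(0,x_j)$, $j=1,\dots,l$, with distinct $x_j$ and $l\ge1$. The matrices $J_j=Dr^*(p_j)$ are invertible. For large $K$, the equation $r=c$ has one root $p_j^K=(t_j^K,x_j^K)$ near each $p_j$. In $|t|\le\tau_0$, the function $f^1(u)$ is supported in the union $\mathcal D$ of disks of radius $C/K$ about these roots.

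*Upper bound on time derivatives.* Put $s=M+1$ and $v_k=\partial_t^ku$ for $0\le k\le s$. Each term of $\partial_t^kf(u)$ has the form $D^jf(u)[v_{k_1},\dots,v_{k_j}]$ with $\sum k_i=k$. Factors of order at most $s/2$ are bounded by Lemma 1. At most one factor has higher order. If there is such a factor, then $j\le s/2+1\le M-1$, so $D^jf$ is bounded. Otherwise we use $|D^jf(u)|\le C+CK^2\mathbf 1_{\mathcal D}$. Thus
$$
|Pv_k|\le C\Big(1+\sum_{i\le s}|v_i|\Big)+CK^2\mathbf 1_{\mathcal D},\qquad \|K^2\mathbf 1_{\mathcal D}\|_{L^1_xL^2_t}\le CK^{1/2}. \tag{11}
$$

For smooth $w$ with compact support in $|x|\le L+1$,
$$
\|(1-\partial_t^2)^{1/4}w\|_{L^2}\le C\|P_nw\|_{L^1_xL^2_t}. \tag{12}
$$
To see this, take the Fourier transform in $t$. Because of its compact support in $x$, $\hat w$ is the convolution of $\widehat{P_nw}$ with any fundamental solution of $d_n\partial_x^2-\tau$. There is one bounded by $C(1+|\tau|)^{-1/2}$ on $|x|\le2L+2$. Plancherel's theorem and Minkowski's inequality give (12).

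Let $A(a)=\sum_{k\le s}\|v_k\|_{L^2(|t|<a)}$. For $\tau_0/2\le a<a'\le\tau_0$, choose a cutoff $\eta(t)$ equal to one on $|t|\le a$ and supported in $|t|<a'$. By (11) and (12),
$$
\|(1-\partial_t^2)^{s/2+1/4}(\eta u)\|_{L^2}\le C(a'-a)^{-s-1}\big(A(a')+K^{1/2}\big).
$$
Interpolate with $\|\eta u\|_{L^2}\le C$, and put $\vartheta=s/(s+\frac12)<1$. Young's inequality gives, for some fixed $\nu$,
$$
A(a)\le\tfrac12A(a')+C(a'-a)^{-\nu}K^{\vartheta/2}.
$$
Iterate along radii whose increments form a geometric sequence with ratio $\varrho<1$, where $\varrho^\nu>1/2$. Since $A(\tau_0)$ is finite for each $K$, this yields
$$
A(\tau_0/2)\le CK^{\vartheta/2}=o(K^{1/2}). \tag{13}
$$

*The emitted wave.* Now fix $\eta\in C_c^\infty(-\tau_0/2,\tau_0/2)$ equal to one near zero. For $n\in\{1,2\}$ and $\omega>0$, let $e_\omega=\exp(i\omega t-i\sqrt{\omega/d_n}\,x)$. Integration by parts gives $\iint e_\omega P_n(\eta u_n)=0$. By (7),
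$$
I(\omega):=\iint e_\omega\,\eta f_n^1(u)=\iint e_\omega\big(i\eta'u_n+\eta g_n-\eta f_n^0(u)\big).
$$
The last bracket has $s$-th time derivative of size $o(K^{1/2})$ in $L^2$, by (13) and the chain rule used above. The Cauchy–Schwarz inequality in $x$ and Plancherel's theorem in $t$ give
$$
\int_K^{2K}|I(\omega)|^2d\omega=o(K^{1-2s})=o(K^{-2M-1}). \tag{14}
$$

On the other hand, $f^1_n=K^{1-M}(\partial_nb)(K(r-c))\psi_n$. Rescale by $y=(y_0,y_1)=K((t,x)-p_j^K)$ in each disk. Uniformly for $1\le\kappa\le2$,
$$
K^{M+1}I(K\kappa)=\sum_je^{iK\kappa t_j^K-i\sqrt{K\kappa/d_n}\,x_j^K}a_j(\kappa)+o(1),
$$
where
$$
a_j(\kappa)=\psi_n^*(p_j)\int(\partial_nb)(J_jy)e^{i\kappa y_0}dy .
$$
The difference of two distinct phases has second $\kappa$ derivative of modulus at least a constant times $\sqrt K$. By van der Corput's lemma, the cross terms vanish in the limit, and
$$
K^{2M+1}\int_K^{2K}|I|^2d\omega\longrightarrow\sum_j\int_1^2|a_j|^2d\kappa. \tag{15}
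$$

Let $\zeta\ne0$ be the first row of $J_1^{-1}$, and choose $n$ with $\zeta_n\neq0$. Then
$$
|a_1(\kappa)|=\frac{\sqrt{c_n}\,\kappa|\zeta_n|}{|\det J_1|}\,\Big|\int b(z)e^{i\kappa\zeta\cdot z}dz\Big| .
$$
The integral is entire in $\kappa$ and nonzero at $\kappa=0$. The limit (15) is therefore positive, which contradicts (14). ∎

Equation (9) says that the intensities move along a fixed curve. The next lemma will show that this motion is rigid. For $\lambda\in\{1,2,3\}$, put
$$
\sigma=\rho_1+\lambda\rho_2,\qquad W=\frac{2}{\sigma_x^3}\Big(\frac{\lambda\rho_2\,\partial_x\rho_1}{d_2}-\frac{\rho_1\,\partial_x\rho_2}{d_1}\Big). \tag{16}
$$
Call a compact segment $\{t\}\times I$ of positive length *admissible* if $\rho_1>h$, $\rho_2>0$, and $\sigma_x\ne0$ on it. We use $\sigma$ as a coordinate on such a segment.

**Lemma 3.** *For a residual set of $F\in\mathcal X_h$, every nonradiating solution has the following properties.*

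(a) *On no admissible segment is $\partial_x^2\rho_n$ a polynomial in $\rho_n$, for $n=1$ or $2$.*

(b) *Suppose that two admissible segments, at times differing by at most one, have the same range of $\sigma$. If $\rho_2$ is the same function of $\sigma$ on both, then so is $W$.*

*Proof.* Suppose that one of the statements fails. After translating time and shrinking the segments, we may assume that they lie in $|t|\le1$ and that the range of $\sigma$ is an interval $\Sigma$ with rational endpoints. For large $m$, they satisfy
$$
\rho_1\ge h+1/m,\qquad \rho_2\ge1/m,\qquad|\sigma_x|\ge1/m .
$$
In case (a), we may also assume that the degree and coefficients of the polynomial are bounded by $m$. In case (b), we may assume that the two functions $W$ differ by at least $1/m$ throughout $\Sigma$. These properties define countably many sets $\mathcal B$. For each we use (8) with
$$
G^K=K^{-M}\chi_1(\rho_1)\cos K\sigma,
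$$
where $\chi_1=0$ for $\rho_1\le h$ and $\chi_1=1$ for $\rho_1\ge h+1/(2m)$.

We claim that $\partial_t^j\partial_x^k\psi$ is bounded on $|t|\le1$ whenever $j+k\le M+1$ and $2j+k\le M+2$. For $k\le1$ this follows from Lemma 1, since $j+k\le M/2+2\le M-5$. For $k\ge2$ it follows by induction on $k$ from
$$
d_n\partial_t^j\partial_x^k\psi_n=-i\partial_t^{j+1}\partial_x^{k-2}\psi_n-\partial_t^j\partial_x^{k-2}f_n(\psi),
$$
because $f$ is bounded in $C^{M-1}$.

Call a sequence of functions on the segments *tame* if it is bounded in $C^M(\Sigma)$. By the claim, $\psi$, $\psi_x$, and $\psi_t$ are tame. Tameness is preserved by products and by division by a tame function bounded away from zero. The function $E=K^{1-M}\sin K\sigma$ is not tame.

Equation (1) gives
$$
\partial_x^2\rho_n=2|\partial_x\psi_n|^2+\frac2{d_n}\big[\operatorname{Im}(\bar\psi_n\partial_t\psi_n)-\rho_nF_n\big].
$$
Modulo tame terms, therefore,
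$$
\partial_x^2\rho_1\equiv\frac{2\rho_1}{d_1}E,\qquad\partial_x^2\rho_2\equiv\frac{2\lambda\rho_2}{d_2}E,
$$
and
$$
\frac{d^2\rho_2}{d\sigma^2}=\frac{\partial_x^2\rho_2\,\partial_x\rho_1-\partial_x^2\rho_1\,\partial_x\rho_2}{\sigma_x^3}\equiv WE .
$$
In case (a), $\partial_x^2\rho_n$ is tame, and hence so is $E$. In case (b), subtracting the last relation on the two segments again shows that $E$ is tame. Both are contradictions. ∎

### C. Classification of nonradiating solutions

We need a standard form of unique continuation [20]. We include the proof because the $d_n$ may differ.

**Lemma 4.** *Let a smooth vector function $w$ satisfy $|P_nw_n|\le C|w|$ for all $n$. If $w$ vanishes near $(t_0,x_0)$, then $w(t_0,\cdot)=0$.*

*Proof.* Let $w=0$ for $|t-t_0|,|x-x_0|<\delta$, and replace $w$ by zero for $x<x_0$ in this time interval. Take $x_1>x_0+2$ and
$$
\varphi=(x-x_1)^2-B(t-t_0)^2,\qquad B\delta^2\ge(x_1-x_0)^2 .
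$$
The commutator of the symmetric and antisymmetric parts of $e^{\tau\varphi}P_ne^{-\tau\varphi}$ is
$$
-8d_n^2\tau\partial_x^2+32d_n^2\tau^3(x-x_1)^2-2B\tau .
$$
For large $\tau$, it follows that $\tau^3\|e^{\tau\varphi}v\|_{L^2}^2\le C\|e^{\tau\varphi}P_nv\|_{L^2}^2$ for smooth $v$ compactly supported in $\{\varphi\ge1\}$.

Apply this on $x<x_1$ to $v=\chi_2(\varphi)w_n$, where $\chi_2=0$ below $1$ and $\chi_2=1$ above $2$. Summing over $n$ and absorbing the zeroth-order terms gives $\tau^3\|e^{\tau\varphi}\chi_2w\|^2\le Ce^{4\tau}$. Hence $w=0$ where $\varphi>2$ and $x_0<x<x_1$. Since $x_1$ is arbitrary, $w(t_0,x)=0$ for $x>x_0$. The other side is symmetric. ∎

*Proof of the Proposition.* Let $\mathcal G_h$ be the intersection of the residual sets of Lemmas 2 and 3 over all pairs of components. Relabel so that $\rho_1>h$ somewhere.

By Lemma 4 and conservation of $Q_n$, no component vanishes on an open set. Since $\rho_1$ decays in $x$, there is an open rectangle on which $\rho_1>h$, $\partial_x\rho_1\ne0$, and all $\rho_n>0$. We shrink this rectangle as needed.

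By Lemma 2, each $\rho_n$ is there a function of $\rho_1$ alone. At a given point, $\sigma_x$ vanishes for at most one $\lambda$, and so does the bracket in (16). We can therefore choose $\lambda\in\{1,2,3\}$ such that neither vanishes.

All $\rho_n$ are now functions of $\sigma$, and (16) shows that $W\sigma_x^2$ is a nonvanishing function of $\sigma$. By Lemma 3(b), $\sigma_x$ itself is a function of $\sigma$. Integrating, we find a smooth $X(t)$ such that, locally,
$$
\rho_n=R_n(y),\qquad y=x-X(t),\qquad n=1,\dots,N .
$$

Write $\psi_n=\sqrt{R_n}\,e^{i\theta_n}$. The continuity equation gives $2d_n\partial_x\theta_n=\dot X+j_n(t)/R_n$, that is,
$$
\theta_n=\frac{1}{2d_n}\Big(\dot Xy+j_n(t)\int^y\frac{dy'}{R_n}\Big)+\alpha_n(t).
$$
The remaining equation says that $\partial_t\theta_n+d_n(\partial_x\theta_n)^2$ depends only on $y$. This quantity equals
$$
\frac{\ddot Xy}{2d_n}+\frac{\dot j_n}{2d_n}\int^y\frac{dy'}{R_n}+\frac{j_n^2}{4d_nR_n^2}+\dot\alpha_n-\frac{\dot X^2}{4d_n}. \tag{17}
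$$
Differentiating in $y$, and then in $t$ at fixed $y$, gives
$$
\frac{d^3X}{dt^3}+\frac{\ddot j_n}{R_n}-\frac{d(j_n^2)}{dt}\frac{R_n'}{R_n^3}=0 .
$$
If $d(j_n^2)/dt\ne0$ at some time, then $R_n'$ is a polynomial in $R_n$, and so is $R_n''$. This contradicts Lemma 3(a), applied to the pair $(1,n)$, or to $(1,2)$ if $n=1$.

Thus each $j_n$ is constant and $\ddot X=a$ is constant. By (17), $\dot\alpha_n-\dot X^2/(4d_n)$ is constant. Since $\dot X^2-2aX$ is also constant, there are real numbers $\omega_n$ such that
$$
w_n=\Big(\partial_t+\dot X\partial_x-\frac{iax}{2d_n}-i\omega_n\Big)\psi_n
$$
vanishes on an open set, for all $n$.

The operator in parentheses commutes with $P_n$. By the phase invariance of $f$, we have $Pw+Df(\psi)w=0$. Lemma 4 now shows that $w=0$ for all $x$ during a time interval. On that interval,
$$
\psi_n=\phi_n(x-X(t))\exp\big(i\dot Xx/(2d_n)+i\tilde\alpha_n(t)\big),\qquad\phi_n\in H^1 .
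$$
The energy is a quadratic polynomial in $\dot X$ with positive leading coefficient, so its conservation forces $a=0$. The solution is a traveling wave on this interval and, by uniqueness, for all time. ∎

### D. Proof of result (i)

Let $Y_m$ be the set of pairs $(\psi,X)$, defined for all $t\in\mathbb R$, such that $X(0)=0$, $X$ is $m$-Lipschitz, and
$$
\|\psi(t)\|_{H^1}\le m,\qquad\|\partial_t\psi\|_{H^{-1}}\le m,\qquad\int_{|x-X(t)|\le m}\rho_n\,dx\ge\frac1m\quad\text{for all }n .
$$
No equation is imposed. By the Arzelà–Ascoli theorem, $Y_m$ is a compact metric space under locally uniform convergence. It carries the continuous flow
$$
S_\tau(\psi,X)=\big(\psi(t+\tau,x+X(\tau)),\ X(t+\tau)-X(\tau)\big).
$$

Let $\mathcal T\subset Y_m$ consist of the pairs in which $\psi_n$ has the form $e^{i\omega_nt}\Psi_n(x-vt)$. For these pairs $X(t)-vt$ is bounded, so $|v|\le m$. Pairing $i\omega_n\psi_n=(\partial_t+v\partial_x)\psi_n$ with $\psi_n$ bounds $\omega_n$ in terms of $m$. Hence $\mathcal T$ is closed. Choose a continuous $\Delta\ge0$ on $Y_m$ with zero set $\mathcal T$.

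Let $\mathcal E_{m,l}$ be the set of $F\in\mathcal X$ for which some invariant probability measure $\mu$ on $Y_m$ is supported on solutions of (1) and has $\int\Delta\,d\mu\ge1/l$. This set is closed. Indeed, if $F^j\to F$, the corresponding measures have a weak limit point. It is invariant and satisfies the same inequality, and each point of its support is a limit of solutions for $F^j$, hence a solution for $F$.

We next show that $\mathcal E_{m,l}$ does not meet $\mathcal G_h$ if $h<1/(2m^2)$. Let $F\in\mathcal G_h$, and let $\mu$ be an invariant probability measure supported on solutions. By Poincaré recurrence, for $\mu$-almost every pair there are sequences $\tau_j\to+\infty$ and $\tau_j\to-\infty$ along which
$$
\psi(\tau_j,\cdot+X(\tau_j))\to\psi(0)
$$
locally uniformly. Conservation of power makes this convergence strong in $L^2$. Since $|X(\tau_j)|\le m|\tau_j|$, the solution is nonradiating. Its components are nonzero and $\max\rho_1\ge1/(2m^2)>h$. The Proposition gives $\Delta=0$ almost everywhere.

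The union of these sets $\mathcal G_h$ is dense in $\mathcal X$. Each $\mathcal E_{m,l}$ is therefore nowhere dense, and
$$
\mathcal G=\mathcal X\setminus\bigcup_{m,l}\mathcal E_{m,l}
$$
is residual.

Let $F\in\mathcal G$, and let $(\psi,X)$ be as in (i). Translate so that $X(0)=0$, and extend both functions as constants in time for $t<0$. The pair then lies in some $Y_m$. Every limit point of the measures $T^{-1}\int_0^T\delta_{S_\tau(\psi,X)}d\tau$ as $T\to\infty$ is invariant and is supported on the $\omega$-limit set, which consists of solutions. By the definition of $\mathcal G$, it is supported on traveling waves. This proves (3). It also gives times $t_j\to\infty$ such that
$$
\psi(t_j,\cdot+X(t_j))\rightharpoonup\Psi\in\mathcal S\quad\text{in }H^1. \tag{18}
$$

### E. Proof of results (ii)–(iv)

We first recall the index count [1,4]. The tangent space to $\{Q=Q[\Phi]\}$ is
$$
\mathcal C=\{(u,w):\ \langle u_n,\Phi_n\rangle=0\ \text{ for all }n\}.
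$$
We have $L_1\partial_{\beta_n}\Phi=-\Phi_ne_n$, where $e_n$ is the $n$th unit vector. The span of the vectors $\partial_{\beta_n}\Phi$ is therefore orthogonal to $\mathcal C$ with respect to the form (2), and the form on this span has matrix $-U/2$. Since $\det U\ne0$, the span is a complement of $\mathcal C$. Thus $n(L_1)\ge p(U)$, and the negative index of (2) on $\mathcal C$ is $k(\Phi)$. By Sturm's theorem, $n(L_0)$ is the total number of zeros of the components. Hence (4) is equivalent to $k(\Phi)=0$.

If $k(\Phi)=0$, the form is coercive on $\mathcal C$ modulo translations and phase rotations. For large $A$, the conserved $C^2$ functional $\Lambda+A\sum_n(Q_n-Q_n[\Phi])^2$ then has a nondegenerate local minimum on the orbit of $\Phi$. This gives orbital stability, as in Refs. [3,4].

If $k(\Phi)>0$, move from $\Phi$ along a negative direction in $\mathcal C$ and rescale each component to restore its power. This gives data arbitrarily close to $\Phi$ with $Q=Q[\Phi]$ and $H<H[\Phi]$.

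Now consider any solution that remains in $O_\varepsilon$ for $t\ge0$, with $\varepsilon$ small. Let $y(t)$ be the translation of a point on the orbit within $\varepsilon$ of $\psi(t)$. Apply (6) with a slowly varying cutoff that vanishes near $y(s)$. Most of the power stays within a fixed distance of $y(s)$ for $|t-s|\le1$, so $|y(t)-y(s)|\le C$ at these times. Linear interpolation of $y$ at integer times gives a Lipschitz path $X$ with $X-y$ bounded. The hypotheses of (i) hold for this path, which proves (iv).

It remains to show that, for small $\varepsilon$, such a solution with $Q=Q[\Phi]$ must have $H\ge H[\Phi]$. By (18), suitable translates and phase rotations $\phi_j$ of $\psi(t_j)$ satisfy, along a subsequence,
$$
\|\phi_j-\Phi\|_{H^1}<\varepsilon,\qquad\phi_j\rightharpoonup\Psi\in\mathcal S .
$$
Put $z_j=\phi_j-\Psi$. Weak convergence in $H^1$ and locally uniform convergence give
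$$
Q_n[z_j]\to b_n:=Q_n[\Phi]-Q_n[\Psi]\ge0,\qquad H[\psi]=H[\Psi]+H[z_j]+o(1).
$$
Write $b=\sum b_n$, and let $\delta(\varepsilon)$ denote quantities that tend to zero with $\varepsilon$. Since $\|z_j\|_\infty\le2\varepsilon$ and $F(\rho)=o(|\rho|)$,
$$
H[\psi]\ge H[\Psi]-\delta(\varepsilon)\,b. \tag{19}
$$

The profile $\Psi$ is within $\varepsilon$ of $\Phi$ and satisfies
$$
d_n\Psi_n''+f_n(\Psi)=\omega_n\Psi_n+iv\Psi_n' .
$$
The vectors $\Phi_ne_n$ and $i\Phi'$ are linearly independent over $\mathbb R$, so $(\omega,v)$ is close to $(\beta,0)$. Each function $e^{-ivx/(2d_n)}\Psi_n$ is an $H^1$ solution of a real second-order linear equation. Its real and imaginary parts have zero Wronskian, so its phase can be removed.

Thus $\Psi$ is a boosted, translated, and phase-rotated member $\Phi_{\tilde\beta}$ of the local family, with $\tilde\beta$ close to $\beta$, and
$$
H[\Psi]=H[\Phi_{\tilde\beta}]+v^2\sum_n\frac{Q_n[\Psi]}{4d_n}\ge H[\Phi_{\tilde\beta}] .
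$$
Because $\det U\ne0$, the powers are coordinates on this family, and $\partial H/\partial Q_n=-\tilde\beta_n$. Since all $b_n\ge0$, it follows that $H[\Psi]\ge H[\Phi]+(\min_n\beta_n-\delta(\varepsilon))b$. Together with (19), this gives
$$
H[\psi]\ge H[\Phi]+\big(\min_n\beta_n-2\delta(\varepsilon)\big)b\ge H[\Phi]
$$
for small $\varepsilon$. This proves (iii) and completes the proof of (ii). ∎

## IV. Example: a linearly stable two-component wave

We now exhibit waves whose instability is not detected by the linearized problem. Take $N=2$ and the Kerr medium
$$
d_1=1,\qquad d_2=\tfrac1{10},\qquad F=\tfrac12\rho_1^2+\rho_1\rho_2+\tfrac g2\rho_2^2. \tag{20}
$$
The scalar soliton $\Phi_1=\sqrt2\operatorname{sech}x$, with $\beta_1=1$, induces the operator $\frac1{10}(-\partial_x^2-20\operatorname{sech}^2x)$ in the second component. Its eigenvalues are $-1.6$, $-0.9$, $-0.4$, and $-0.1$. The second eigenfunction, $S=\operatorname{sech}^3x\tanh x$, has one node.

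The usual bifurcation from a simple eigenvalue [1,8], with $\Phi_1$ even and $\Phi_2$ odd, gives
$$
\Phi_1=\sqrt2\operatorname{sech}x+\epsilon^2R_2+O(\epsilon^4),\qquad\Phi_2=\epsilon S+O(\epsilon^3),\qquad\beta_2=0.9+\kappa\epsilon^2+O(\epsilon^4).
$$
Here $R_2$ is independent of $g$, and
$$
\kappa\int S^2dx=g\int S^4dx+2\sqrt2\int R_2S^2\operatorname{sech}x\,dx .
$$
Fix $g$ so large that $\kappa>0$, and take $\epsilon$ small.

At $\epsilon=0$, the operator $L_1$ has two negative eigenvalues and a double zero eigenvalue. Differentiating the profile equations in $\epsilon$ shows that the zero eigenvalue associated with $S$ moves to $-2\kappa\epsilon^2+o(\epsilon^2)$. Using $\beta_1$ and $\epsilon^2$ as parameters, we also find
$$
U_{22}\to\kappa^{-1}\int S^2dx,\qquad\det U\to2\kappa^{-1}\int S^2dx .
$$
The wave is therefore nondegenerate, with $n(L_1)=3$, $p(U)=2$, $n(L_0)=1$, and $k(\Phi)=2$.

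Consider the linearized problem $L_1u=-\lambda w$, $L_0w=\lambda u$. At $\epsilon=0$ its essential spectrum is the part of the imaginary axis with $|\lambda|\ge0.9$, and its scalar NLS part has no nonzero eigenvalues [21]. The lowest mode of the second component gives simple isolated eigenvalues $\pm0.7i$, on whose eigenspaces the form (2) is negative. For small $\epsilon$ they remain imaginary and span a two-dimensional negative subspace of the complexification of $\mathcal C$.

Since $k(\Phi)=2$, the form is nonnegative on the form-orthogonal complement of this subspace in $\mathcal C$. An eigenvector with $\operatorname{Re}\lambda>0$ would lie in that complement and have zero energy. It would then be form-orthogonal to all of $\mathcal C$. This gives $L_0w=0$, and hence $u=w=0$. The wave thus has no unstable eigenvalues.

All these properties persist under small changes of $F$ in $\mathcal X$, where we take $q<2$. Every medium in a neighborhood of (20) therefore supports a linearly stable nondegenerate wave with a node. By result (ii), this wave is nonlinearly unstable for a residual set of those media.

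## V. Conclusion

In a generic one-dimensional medium, a nondegenerate multi-component solitary wave is nonlinearly stable exactly when it is nodeless and satisfies the matrix condition $n(L_1)=p(U)$. A beam that stays near a solitary wave must approach the family of traveling waves, and the radiation it sheds cannot make up an energy deficit. Any negative direction of the constrained energy therefore causes instability.

The theorem does not decide whether a particular medium belongs to $\mathcal G$. Some restriction on $F$ is necessary for (i), since the Manakov system has breathers [10]. Kerr and saturable media are limits in $\mathcal X$ of media covered by the theorem, but the approximating nonlinearities are only guaranteed to be smooth at positive total intensity. The proof gives convergence in time average and no rate of instability. Degenerate waves and higher dimensions are not treated.

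## References

[1] D. E. Pelinovsky and Yu. S. Kivshar, Phys. Rev. E **62**, 8668 (2000).

[2] N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron. **16**, 783 (1973).

[3] M. I. Weinstein, Commun. Pure Appl. Math. **39**, 51 (1986).

[4] M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. **94**, 308 (1990).

[5] D. E. Pelinovsky, Proc. R. Soc. A **461**, 783 (2005).

[6] T. Kapitula, P. G. Kevrekidis, and B. Sandstede, Physica D **195**, 263 (2004).

[7] E. A. Ostrovskaya, Yu. S. Kivshar, D. V. Skryabin, and W. J. Firth, Phys. Rev. Lett. **83**, 296 (1999).

[8] D. E. Pelinovsky and J. Yang, Stud. Appl. Math. **115**, 109 (2005).

[9] K. Yagasaki and S. Yamazoe, arXiv:2005.10317.

[10] L. Ling, D. E. Pelinovsky, and H. Su, Adv. Math. **495**, 110961 (2026); L. Ling and H. Su, arXiv:2510.12129.

[11] I. M. Sigal, Commun. Math. Phys. **153**, 297 (1993).

[12] S. Cuccagna, Physica D **238**, 38 (2009).

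[13] P. G. Kevrekidis, D. E. Pelinovsky, and A. Saxena, Phys. Rev. Lett. **114**, 214101 (2015).

[14] S. Cuccagna and M. Maeda, arXiv:1508.03146.

[15] A. Comech and S. Cuccagna, arXiv:1801.04079.

[16] Y. Martel and F. Merle, J. Math. Pures Appl. **79**, 339 (2000); T. Tao, Dyn. Partial Differ. Equ. **1**, 1 (2004); T. Duyckaerts, C. Kenig, and F. Merle, Camb. J. Math. **1**, 75 (2013).

[17] A. I. Komech and A. A. Komech, Arch. Ration. Mech. Anal. **185**, 105 (2007).

[18] J. Denzler, Commun. Math. Phys. **158**, 397 (1993); B. Birnir, H. P. McKean, and A. Weinstein, Commun. Pure Appl. Math. **47**, 1043 (1994).

[19] T. Cazenave, *Semilinear Schrödinger Equations* (American Mathematical Society, Providence, 2003).

[20] J.-C. Saut and B. Scheurer, J. Differential Equations **66**, 118 (1987).

[21] D. J. Kaup, Phys. Rev. A **42**, 5689 (1990).
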